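# Thermodynamic limit of the typical medium dynamical cluster approximation for mass disordered phonons

Claude

*Autonomous unpublished manuscript*

## Abstract

The typical medium dynamical cluster approximation (TMDCA) locates phonon mobility edges from the typical density of states (TDOS) of a small cluster. Its convergence with the cluster side $L$ has so far been inferred from numerical data. We analyze the published three-dimensional algorithm rigorously, including its coarse graining, Hilbert transform and broadening $\eta$. For independent masses with a bounded density, every causal self-consistent solution on a large cluster has TDOS of order $\eta$ on localized intervals. At $\eta=0$ this TDOS vanishes there exactly. At extended frequencies, TDOS$/\eta$ diverges. This ratio therefore identifies the exact mobility edge for any positive broadening that tends to zero, however fast. For every bounded mass distribution, including binary ones, the TDOS itself converges to the exact one if $\eta\to0$ and $L\eta\to\infty$. The exponent in this condition is optimal. For $\eta\le L^{-1-\epsilon}$ there is a crystal with columnar disorder and extended modes in which every causal coarse-grained medium gives a vanishing TDOS.

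## I. INTRODUCTION

Disorder can confine waves of any kind [1], and lattice vibrations are no exception. In a three-dimensional alloy with random masses, long waves are expected to propagate, while modes above a mobility edge are localized. That edge has been computed by exact diagonalization and by transfer matrices [2,3].

Effective medium methods are a cheaper alternative. The dynamical cluster approximation (DCA) [4] embeds a periodic cluster in an averaged medium, but arithmetic averages do not detect localization. Typical medium theory [5] uses the geometric mean of the local density of states instead, and the TMDCA [6] combines the two ideas. Mondal *et al.* [7] adapted it to phonons. With up to 125 sites they reproduced the transfer matrix mobility edge, and they concluded that the method recovers the thermodynamic limit.

Later work added spring disorder and several branches [8], developed a real-space version [9], and reexamined the mass weighting in the phonon DCA [10]. Analytical results exist for the single-site theory [11]. For the lattice problem itself, localization is known at strong disorder and near spectral edges [12,13], and a proof of extended states at weak disorder has recently been reported [14].

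To our knowledge, no theorem connects the TMDCA to the lattice problem. The usual argument is that the hybridization vanishes as the cluster grows [4,6]. This is insufficient, because the TDOS is a real-frequency quantity that the hybridization itself generates. The calculations of Ref. [7] have $L\le5$ and $\eta\sim10^{-3}$, so the broadening does not hide this difficulty.

We address three questions.

1. When does the cluster TDOS converge to the exact one?
2. Does the TMDCA find the exact mobility edge when the broadening is arbitrarily small?
3. Can the method fail?

Section II defines the algorithm, Secs. III and IV give the answers, and the appendices contain the proofs.

## II. METHOD

Consider scalar displacements on $\mathbb Z^3$, with masses $0<m_-\le m_x\le m_+$. The force-constant operator $h$ has dispersion

$$\varepsilon_{\mathbf k}=\sum_{j=1}^3\gamma_j(2-2\cos k_j),\qquad \gamma_j>0 .$$

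In *bulk* disorder the masses are independent and identically distributed. In *columnar* disorder they are so in the $(x_1,x_2)$ plane and are constant along $x_3$. Ref. [7] treats bulk disorder with equal $\gamma_j$ and either binary masses or a box distribution on $[1-V,1+V]$. We take $V<1$.

Write $\lambda=\omega^2$ and measure densities per unit $\lambda$. With $A=m^{-1/2}hm^{-1/2}$ and $\mathfrak G[X]=\exp\mathbb E\ln X$, define

$$\rho(z)=-\tfrac1\pi\operatorname{Im}(z-A)^{-1}(0,0),\qquad T(z)=\mathfrak G[\rho(z)].$$

The exact TDOS is $T(\lambda)=\mathfrak G[\rho(\lambda+i0)]$. Below, $C$ and $c$ are positive constants independent of $L$, of $\eta$, and of the effective medium.

We call $\lambda$ *extended* if $\rho(\lambda+i0)>0$ with positive probability. For bulk disorder, we call a compact interval $I\subset(0,\infty)$ *localized* if the standard fractional moment bound holds. That is, with $h_L$ the restriction of $h$ to the torus of side $L$ and $R_y=(\lambda m+iy-h_L)^{-1}$,

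$$\mathbb E|R_y(x,u)|^s\le Ce^{-c|x-u|}\tag{1}$$

for some $s\in(0,1)$, all $\lambda\in I$, all $0\le y\le1$ and all large $L$. For box disorder this holds, for example, when $V\lambda$ is large [12].

If the masses have a bounded density, $\mathbb E|R_y(x,u)|^s$ is bounded for every $s<1$ [12]. Hölder's inequality then gives (1) for every $s<1$.

### A. Coarse graining

The cluster is the torus with $N=L^3$ sites and normalized plane waves $e_K$. Let $\nu_K$ be the distribution of $\varepsilon_{\mathbf k}$ over the cube of side $2\pi/L$ centered at $K$. Its mean $\bar\varepsilon_K$ satisfies $|\bar\varepsilon_K-\varepsilon_K|\le CL^{-2}$.

A *causal medium* is a family of self-energies $\Sigma_K(z)$, analytic for $\operatorname{Im}z>0$, with $\operatorname{Im}\Sigma_K\le0$. With $\zeta_K=z-\Sigma_K$, it defines

$$D_K=\int\frac{d\nu_K(\varepsilon)}{\zeta_K-\varepsilon},\qquad \Gamma_K=\zeta_K-\bar\varepsilon_K-\frac1{D_K}.\tag{2}$$

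We also admit the insulating medium $D_K=\Gamma_K=0$. Since $|D_K|\le1/\operatorname{Im}z$, each $D_K$ has spectral weight at most one. Real arguments denote boundary values, and statements about them hold almost everywhere.

The estimate $\Gamma=O(L^{-2})$ is familiar away from the real axis [4]. Appendix A proves the following version, which is uniform down to the axis.

**Lemma 1.** *In every causal medium,*

$$|\Gamma_K|\le \frac CL,\qquad |\Gamma_K|\le \frac{C}{L^2}|D_K|,\qquad 0\le-\operatorname{Im}\Gamma_K\le \frac{C}{L^2}|\operatorname{Im}D_K| .$$

Put $Y_K=-\operatorname{Im}\Gamma_K$ and $\bar Y=N^{-1}\sum_KY_K$. The lemma gives

$$\int\bar Y\,d\lambda\le CL^{-2}.\tag{3}$$

### B. Typical medium self-consistency

For a broadening $0\le\eta\le1$, the cluster Green's functions are

$$G=\big[(\lambda+i\eta)m-\bar\varepsilon-\Gamma(\lambda)\big]^{-1},\qquad D^c=\sqrt m\,G\sqrt m .$$

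Any broadening used in Eq. (2) can be absorbed into $\Sigma_K$. Let $\rho^c_x$ and $\rho^c(K)$ be the diagonal elements of $-\operatorname{Im}D^c/\pi$ in the site and plane-wave bases. The ansatz of Refs. [6,7] is

$$T_L(\lambda)=\mathfrak G[\rho^c_x],\qquad \rho_{\rm typ}(K,\lambda)=T_L(\lambda)\,\mathbb E\frac{\rho^c(K)}{N^{-1}\sum_x\rho^c_x},$$

with $\rho_{\rm typ}=0$ when $T_L=0$. A causal medium is *self-consistent* if

$$D_K(z)=\int\frac{\rho_{\rm typ}(K,\lambda')}{z-\lambda'}\,d\lambda' .\tag{4}$$

The average of $\rho_{\rm typ}(K,\lambda)$ over $K$ is $T_L(\lambda)$. By Lemma 1, a self-consistent medium therefore obeys

$$\bar Y\le CL^{-2}\,T_L.\tag{5}$$

## III. BENCHMARKING THE TMDCA AGAINST THE INFINITE LATTICE

The first result needs neither self-consistency nor regularity of the mass distribution. It covers binary alloys and every causal iterate of the algorithm.

**Theorem 1.** *Consider bulk or columnar disorder, with an arbitrary causal medium for each $L$.*

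*(a) If $\eta>0$ and $y=\eta+1/L$, then*

$$\frac{T_L(\lambda)}{\eta}\ge c\,\frac{T(\lambda+iy)}{y}.$$

*(b) If $\eta_L\to0$ and $L\eta_L\to\infty$, then $T_L(\lambda)\to T(\lambda)$ for almost every $\lambda$.*

*(c) If $\eta_L\to0$, with $\eta_L=0$ allowed, then for every bounded measurable set $S$,*

$$\limsup_{L\to\infty}\int_S\sqrt{T_L}\,d\lambda\le\int_S\sqrt T\,d\lambda .$$

The proof is in Appendix B. Part (b) answers question 1 when the broadening dominates the medium. Part (c) shows that, at any vanishing broadening, $T_L$ tends to zero in measure wherever the exact TDOS is zero. Its proof adapts the semicontinuity of spectral entropy used by Killip and Simon [15].

## IV. RESULTS FROM THE TMDCA

### A. Box disorder

We now turn to arbitrarily small broadening, where self-consistency is essential.

**Theorem 2.** *Consider bulk disorder with a bounded mass density, such as the box distribution. Let $I$ be a localized interval and $I'$ a compact interval in its interior. There are $L_0$ and $C$ such that, for all $L\ge L_0$ and $0\le\eta\le1$, every self-consistent causal medium satisfies*

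$$\int_{I'}T_L(\lambda)\,d\lambda\le C\eta .\tag{6}$$

*In particular, at $\eta=0$ the TDOS vanishes almost everywhere on $I'$. For $\eta\ge L^{-2}$, the bound holds without self-consistency.*

The difficulty is that the Hilbert transform (4) couples all frequencies. Modes outside $I$ give $\Gamma_K$ a real part, which acts as an uncontrolled long-range hopping. Appendix C bounds $T_L$ by the number of momenta at which $D_K$ is large, and then uses Eq. (4) to bound that number by $T_L$. The two estimates together form a contraction.

**Corollary (mobility edge).** *For the disorder of Theorem 2, take any positive sequence $\eta_L\to0$ and any self-consistent causal media. Then $T_L/\eta_L\to\infty$ at almost every extended frequency, while $\int_{I'}T_L/\eta_L\,d\lambda$ stays bounded for every $I'$ as in Theorem 2.*

*Proof.* The second statement is Eq. (6). For the first, let $\mu$ be the spectral measure of $A$ at the origin. Then

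$$\frac{\rho(\lambda+iy)}y=\frac1\pi\int\frac{d\mu(\lambda')}{(\lambda-\lambda')^2+y^2}$$

increases as $y\downarrow0$ and is bounded below by a positive constant. At an extended frequency it diverges with positive probability. By monotone convergence, $T(\lambda+iy)/y\to\infty$. Now apply Theorem 1(a). ∎

Suppose that, within a bounded frequency range, the lattice has a mobility edge $\lambda_M$. By this we mean that almost every frequency below $\lambda_M$ is extended and every compact interval above it is localized. By the corollary and Markov's inequality, the test $T_L>R\eta_L$ then misclassifies a set whose measure tends to zero as $L\to\infty$ and then $R\to\infty$.

This answers question 2, using only quantities that the algorithm already computes. Diagnosing localization by the response to damping is an old idea [16]. What is new here is that the diagnostic survives the self-consistent medium, with no relation required between $\eta$ and $L$.

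### B. Columnar disorder

The condition in Theorem 1(b) cannot be weakened by any power of $L$. The example uses the geometry of transverse localization [17].

**Theorem 3.** *Fix $\epsilon>0$. Take columnar disorder with masses uniform on $[3/4,5/4]$, and springs $\gamma_3=1$ and $\gamma_1=\gamma_2=J$, where $J>0$ is sufficiently small depending on $\epsilon$. On $I=[7/4,9/4]$ the spectrum is purely absolutely continuous, and*

$$T(\lambda)\ge\frac{3}{8\pi}.$$

*Nevertheless, if $0\le\eta_L\le L^{-1-\epsilon}$, every sequence of causal media gives*

$$\int_IT_L\,d\lambda\to0 .$$

The proof is in Appendix D. It answers question 3: a vanishing TDOS can be produced by a conductor. No change of averaging ansatz in the self-consistency repairs this, since the theorem covers every medium of the form (2). The ratio $T_L/\eta$ does classify this crystal correctly, because Theorem 1(a) gives $T_L/\eta\ge cL$ when $0<\eta\le1/L$.

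The following interpretation is heuristic and is not used in any proof. The medium supplies a damping of order $L^{-2}T_L$. At $\eta=0$, it can sustain a metal only if the typical value of $\sum_u|G(x,u)|^2$ exceeds about $L^2$. This sum scales as $L$ in a column and should scale as $L^3$ in a bulk metal. At the bulk transition, multifractal scaling gives $L^{6-\alpha_0}$ with $\alpha_0\approx4.05$ [18]. The closeness of this exponent to 2 may explain why small clusters perform so well in three dimensions.

## V. CONCLUSIONS

We have replaced the numerical evidence for the large-cluster limit of the phonon TMDCA by theorems about the unmodified algorithm. For bulk disorder with a bounded density, TDOS$/\eta$ separates localized from extended frequencies at arbitrarily small broadening. The TDOS itself converges when $\eta\to0$ and $L\eta\to\infty$. The exponent in that condition is optimal for the class of disorder considered, so the claim that the TDOS recovers the thermodynamic limit needs this qualification.

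Four limitations remain.

- We do not prove that nonzero self-consistent solutions exist. The theorems apply to every causal solution, and self-consistency is needed only for $\eta<L^{-2}$ in Theorem 2 and its corollary.
- For bulk disorder with $L\eta\to0$, we do not prove that the value of $T_L$ converges in the metal.
- Binary masses are covered by Theorem 1 but not by Theorem 2.
- The results are asymptotic and give no numerical error bar at $L=4$ or $5$.

## Appendix A: Bounds on the hybridization

We use three standard facts about $F(z)=\int d\mu(\lambda')/(z-\lambda')$, where $\mu$ is a finite positive measure [19]. Let $P_y$ denote the Poisson kernel.

- **(S1)** $-\operatorname{Im}F(\cdot+iy)\ge P_y*(-\operatorname{Im}F)$.
- **(S2)** The set $\{\lambda:|F(\lambda)|>t\}$ has measure at most $C\mu(\mathbb R)/t$.
- **(S3)** An almost-everywhere bound on $|F|$ on the real axis holds throughout the upper half-plane.

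Fix $K$, and regard $D$ and $\Gamma$ in Eq. (2) as functions of $\zeta$. Up to a shift, $\nu_K$ is the law of $X_1+X_2+X_3$, where the $X_j=-2\gamma_j\cos q_j$ are independent. By symmetry, each $q_j$ may be taken uniform on a subinterval of $[0,\pi]$. Let $w_j$ be the length of the range of $X_j$, and label the variables so that $w_1$ is largest. Put $w=w_1+w_2+w_3\le C/L$.

The mean of the concave function $\sin q$ over such an interval is at least half its maximum. Hence $X_j$ has density at least $1/(2w_j)$ on its range.

**Step 1: $|D|\ge c/w$ almost everywhere on the support of $\nu_K$.** Let $q_1$ range over $[a,b]$, with $\ell=b-a$, and let $X_1$ range over $[\alpha,\beta]$. Let $g$ be the Stieltjes transform of the law of $X_1$. At $x=-2\gamma_1\cos p\in(\alpha,\beta)$, direct integration gives

$$g(x)=\frac{\ln Q-i\pi}{2\gamma_1\ell\sin p},\qquad Q=\frac{\sin\frac{p-a}2\,\sin\frac{p+b}2}{\sin\frac{p+a}2\,\sin\frac{b-p}2}.$$

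We have $\sin\frac{p-a}2\le\min(\sin\frac{p+a}2,\frac\ell2)$ and $\sin\frac{p+b}2\le\sin\frac{p+a}2+\frac\ell2$. Also $\beta-x\le2w_1(b-p)/\ell$. Therefore

$$Q\le\frac{\pi\ell}{b-p}\le\frac{2\pi w_1}{\beta-x}.$$

For $x\le\alpha+w_1/2$ this gives $\ln Q\le\ln4\pi<\pi$. For $x<\alpha$ we have $-g(x)\ge1/(\beta-x)$. Combining the two cases,

$$-\operatorname{Re}g-2\operatorname{Im}g\ge\frac1{3w_1}\quad\text{on }[\alpha-2w_1,\ \alpha+w_1/2].$$

Now $D(x)=\mathbb E\,g(x-X_2-X_3)$. The last inequality proves the claim within distance $w_1/2$ of the lower end of the support. The upper end follows by reflection.

For any other $x$ in the support, choose $x_2$ and $x_3$ in the ranges of $X_2$ and $X_3$ with $x-x_2-x_3=(\alpha+\beta)/2$. With probability at least $1/64$, both $|X_j-x_j|\le w_j/4$, and then $x-X_2-X_3\in[\alpha,\beta]$. Thus $|\operatorname{Im}D(x)|\ge\pi/(128w_1)$.

**Step 2.** The first step of the continued fraction for $D$ expresses $\Gamma$ as the Stieltjes transform of a positive measure on the same interval. Its mass is the variance of $\nu_K$, which is at most $w^2$.

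Suppose $\zeta$ is at distance $d\ge w$ from the support. All the distances $|\zeta-\varepsilon|$ then lie in $[d,2d]$. Hence $|\Gamma|\le w^2/d$, $|\operatorname{Im}\Gamma|\le4w^2|\operatorname{Im}D|$ and $|1/D|\le3d$. These give the lemma for such $\zeta$.

For real $\zeta$ with $0<d<w$, the integrand of $D$ has a fixed sign, so $|1/D|\le2w$. Together with Step 1, this gives $|\Gamma|\le Cw$ on the real axis, and hence everywhere by (S3). For $d<w$ it follows that $|1/D|\le Cw$. Then $|\Gamma|\le Cw^2|D|$, and

$$-\operatorname{Im}\Gamma\le\operatorname{Im}(1/D)=\frac{|\operatorname{Im}D|}{|D|^2}\le Cw^2|\operatorname{Im}D|.\qquad∎$$

## Appendix B: Proof of Theorem 1

**Comparison of resolvents.** Let $A_L=m^{-1/2}h_Lm^{-1/2}$. Then $D^c=(\lambda+i\eta-A_L-W')^{-1}$, where $\|W'\|\le C/L$ and $\operatorname{Im}W'\le0$ by Lemma 1. For $v=D^c\delta_0$,

$$\eta\|v\|^2\le\pi\rho^c_0\le(\eta+C/L)\|v\|^2 .$$

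Identify the cluster with a box centered at the origin of the infinite sample. Put $u=(\lambda+iy-A)^{-1}\delta_0$, so that $\pi\rho(\lambda+iy)=y\|u\|^2$.

Choose $0\le f\le1$ with $f(0)=1$, vanishing beyond distance $L/3$, and changing by at most $C/L$ between neighbors. Then

$$(\lambda+iy-A)fv=\delta_0+f\,(W'+i(y-\eta))v-[A_L,f]v .$$

Consequently,

$$\|u-fv\|\le y^{-1}\big(C/L+|y-\eta|\big)\|v\| .$$

For $y=\eta+1/L$ this gives $\|u\|\le C\|v\|$, which proves (a).

Now take $y=\eta$. The vector $(\lambda+i\eta-A_L-W')(1-f)v$ equals $[A_L+W',f]v$. Hence $\|(1-f)v\|\le C\|v\|/(L\eta)$, and for large $L\eta$,

$$T_L(\lambda)=\big[1+O(1/(L\eta))\big]\,T(\lambda+i\eta).\tag{B1}$$

**Boundary values.** Let $X_t\ge0$ be random variables, and let $\bar X$ be their average with respect to a deterministic probability measure in $t$. Since $\mathfrak G[X_t]/\mathfrak G[\bar X]\le\mathbb E[X_t/\bar X]$, the average of $\mathfrak G[X_t]$ is at most $\mathfrak G[\bar X]$. With (S1), this gives

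$$P_y*T\le T(\cdot+iy).$$

Therefore $\liminf_{y\downarrow0}T(\lambda+iy)\ge T(\lambda)$ almost everywhere.

For almost every $\lambda$, $\mathbb E\rho(\lambda+iy)$ stays bounded and $\rho(\lambda+iy)$ converges almost surely. Thus $\ln(\rho(\lambda+iy)+t)$ is uniformly integrable for each $t>0$. Letting $y\downarrow0$ and then $t\downarrow0$ gives $\limsup T(\lambda+iy)\le T(\lambda)$. With (B1), this proves (b).

**Semicontinuity.** Continue $D^c$ analytically from $\lambda$ to $\lambda+iy$, and let $T_L^{(y)}$ be the resulting geometric mean. The same concavity argument gives $P_y*T_L\le T_L^{(y)}$, and hence $P_y*\sqrt{T_L}\le(T_L^{(y)})^{1/2}$.

Estimate (B1) applies with broadening $y+\eta_L$. It shows that $T_L^{(y)}\to T(\cdot+iy)$ uniformly on bounded sets. Since $\int T_L\le\int\mathbb E\rho^c_0\le1$, the Cauchy–Schwarz inequality yields

$$\limsup_L\int_S\sqrt{T_L}\le\int_S\sqrt{T(\lambda+iy)}\,d\lambda+\|1_S-P_y*1_S\|_2 .$$

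The functions $\sqrt{T(\cdot+iy)}$ are bounded in $L^2$, so they are uniformly integrable on $S$. Letting $y\downarrow0$ proves (c). ∎

## Appendix C: Proof of Theorem 2

Write $X\prec a$ if $\mathbb E(X/a)^\theta\le C$ for some fixed $\theta>0$. By Hölder's inequality, such bounds can be added and multiplied a bounded number of times. They also imply $\mathfrak G[X]\le Ca$.

For $\lambda\in I$, write

$$G=(\lambda m-h_L-W)^{-1},\qquad W=\Gamma+\bar\varepsilon-\varepsilon-i\eta m .$$

Put $\hat Y=Y+\eta m$. Then $-\operatorname{Im}G=G^*\hat YG$.

### 1. Preliminary estimates

We have $G(x,x)=[(\lambda+i\eta)m_x-\Delta]^{-1}$, where $\Delta$ is independent of $m_x$ and $\operatorname{Im}\Delta\le0$. The width $\eta m_x-\operatorname{Im}\Delta$ varies with $m_x$ by a factor of at most $m_+/m_-$. Integrating over $m_x$ gives the Wegner bound [20]

$$\mathbb E[-\operatorname{Im}G(x,x)]\le C,\qquad\text{and so}\qquad T_L\le C.\tag{C1}$$

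The same bound holds for $G_t=(G^{-1}+it)^{-1}$. Since $-\operatorname{Im}G_t\ge tG_t^*G_t$, we obtain $\mathbb E\|G_t\|_{\rm HS}^2\le CN/t$.

If $\|G\|\ge1/t$, then $\|G_t\|\ge1/(2t)$. Hence $\mathbb P(\|G\|\ge1/t)\le CNt$. Using also $G=(1+itG)G_t$ with $t=1/N$, we get

$$\|G\|\prec N,\qquad\|G\|_{\rm HS}\prec N.\tag{C2}$$

Set $\kappa=1/24$. Equation (1) with $s=1-\kappa$, together with $\|R_y\|\le1/y$, gives

$$\mathbb E|\langle e_K,R_ye_K\rangle|\le Cy^{-\kappa},\qquad\mathbb E\|R_ye_K\|^2\le Cy^{-1-\kappa}.\tag{C3}$$

The second bound follows from the first because $yR_y^*R_y=-\operatorname{Im}R_y$. If $\|W\|\le y$, the identities $G=R_y+G(W+iy)R_y=R_y+R_y(W+iy)G$ give

$$\|Ge_K\|,\ \|G^*e_K\|\le(1+2y\|G\|)\,\|R_ye_K\|.\tag{C4}$$

### 2. A bound on the typical value

Define

$$b_u=\|\hat Y^{1/2}GW\delta_u\|,\qquad B^2=\frac1N\sum_ub_u^2=\frac1N\|\hat Y^{1/2}GW\|_{\rm HS}^2 .$$

Let $c_u=b_u/B$, with $c_u=0$ if $B=0$. Translation invariance of the disorder gives $\mathbb Ec_u^2\le1$.

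We have $G=R_0+GWR_0$ and $\|\hat Y^{1/2}\delta_u\|^2\le\bar Y+\eta m_+$. Therefore

$$\|\hat Y^{1/2}G\delta_x\|\le\Big(\sqrt{\bar Y+\eta m_+}+B\Big)Z,\qquad Z=\sum_u|R_0(u,x)|(1+c_u).$$

By Eq. (1) and the Cauchy–Schwarz inequality, $\mathbb EZ^{1/4}\le C$. Since $\pi\rho_x^c=m_x\|\hat Y^{1/2}G\delta_x\|^2$, we conclude that

$$T_L\le C\,\mathfrak G[\eta+\bar Y+B^2].\tag{C5}$$

Lemma 1 and (C1) give $\mathbb EB^2\le C(L^{-1}+\eta)^2$. Thus $T_L\le C(\eta+\bar Y+L^{-2})$. With Eq. (3), this proves the theorem for $\eta\ge L^{-2}$, without self-consistency.

### 3. Counting large momenta

Now let $\eta<L^{-2}$, and assume self-consistency. Call $K$ *large* if $|D_K(\lambda)|>L^{1/3}$, and let $r(\lambda)$ be the number of large momenta. We claim that, for large $L$,

$$T_L(\lambda)\le C_1\eta+CL^{-3+\kappa}\,r(\lambda).\tag{C6}$$

Split $W=W_1+W_2$, where $W_2$ is the part of $\Gamma$ on the large momenta. By Lemma 1, there is a constant $C_0$ such that

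$$\|W_1\|\le y_1=C_0L^{-5/3},\qquad \|W\|,\ \|W_2\|\le y_2=C_0/L .$$

*Case $r=0$.* Here $W=W_1$. By (C2)–(C4),

$$B^2\le\frac{y_1^2}N\Big(\eta m_+\|G\|_{\rm HS}^2+\sum_KY_K\|G^*e_K\|^2\Big)\prec\eta\,y_1^2N+\bar Y\,y_1^{3-\kappa}N^2 .$$

In the sum over $K$, we first extract the common factor $(1+2y_1\|G\|)^2\prec(y_1N)^2$. The remaining sum is bounded in expectation by (C3).

We have $y_1^2N\le C$ and $y_1^{3-\kappa}N^2\le CL^{3/2}$. Equations (C5) and (5) then give $T_L\le C\eta+CL^{-1/2}T_L$, which proves (C6) in this case.

*Case $r\ge1$.* We have

$$B^2\le\frac{2y_1^2}N\operatorname{Tr}(-\operatorname{Im}G)+\frac{2y_2^2}N\sum_{K\ \rm large}|\langle e_K,Ge_K\rangle| .$$

The resolvent identity and (C4) give

$$|\langle e_K,Ge_K\rangle|\le|\langle e_K,R_{y_2}e_K\rangle|+2y_2(1+2y_2\|G\|)\|R_{y_2}e_K\|^2 .$$

By (C2) and (C3), the sum over large momenta is $\prec r\,y_2^{1-\kappa}N$. With (C1), it follows that

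$$B^2\prec y_1^2+r\,y_2^{3-\kappa}\le CrL^{-3+\kappa}.$$

Insert this in (C5) and absorb $\bar Y$ using Eq. (5). This completes the proof of (C6).

### 4. Contraction on shrinking windows

Let $\varrho$ be the distance from $I'$ to the ends of $I$, and fix $\lambda_0\in I'$. Let $J_j$ be the interval of radius $2^{-j}\varrho$ about $\lambda_0$, and let $\tau_j$ be the mean of $T_L$ over $J_j$.

Put $\vartheta=L^{-1/4}$. Let $j_*$ be the first index with $\vartheta^j\le\eta$, with $j_*=\infty$ if $\eta=0$. We prove by induction that

$$\tau_j\le2C_1\eta+\vartheta^j\tau_0\qquad(j\le j_*).\tag{C7}$$

Suppose this holds up to some $j<j_*$. Since $\tau_0\le C$ and $\eta<\vartheta^j$, we have $\tau_i\le C\vartheta^i$ for all $i\le j$.

For $\lambda\in J_{j+1}$, split the integral (4) into the parts inside and outside $J_j$. The outside part has two contributions.

- Frequencies outside $J_{\min(j,12)}$ contribute at most $2^{13}/\varrho$, because $D_K$ has weight at most one.
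- For $12\le i<j$, the shell $J_i\setminus J_{i+1}$ lies at distance at least $2^{-i-2}\varrho$ from $\lambda$. Since $\rho_{\rm typ}(K,\cdot)\le NT_L$, it contributes at most $8N\tau_i$.

Because $N\sum_{i\ge12}\vartheta^i\le2$, the outside part is bounded by a constant independent of $j$. For large $L$, that constant is below $L^{1/3}/2$.

So $K$ can be large only where the inside part exceeds $L^{1/3}/2$. Apply (S2) to the inside part and sum over $K$:

$$\int_{J_{j+1}}r\,d\lambda\le CL^{-1/3}N\int_{J_j}T_L\,d\lambda .$$

With (C6), this gives

$$\tau_{j+1}\le C_1\eta+CL^{-1/3+\kappa}\tau_j\le C_1\eta+\vartheta\tau_j$$

for large $L$. Since $\vartheta\le1/2$, the induction closes.

If $\eta>0$, (C7) gives $\tau_{j_*}\le C\eta$ for every center $\lambda_0\in I'$. Covering $I'$ by such windows, of total length at most $|I'|+4\varrho$, proves Eq. (6). If $\eta=0$, then $\tau_j\to0$, and Lebesgue's differentiation theorem gives $T_L=0$ almost everywhere on $I'$. ∎

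## Appendix D: Proof of Theorem 3

**The infinite lattice.** Let $h_\perp$ be the planar part of $h$, so that $0\le h_\perp\le8J$. Fourier transformation along the columns gives

$$(zm-h)^{-1}(x,x)=\langle\delta_{x_\perp},\,g(zm-h_\perp)\,\delta_{x_\perp}\rangle,\qquad g(w)=\frac{-i}{\sqrt{w(4-w)}} .$$

Here $g$ is the Green's function of a clean chain, continued from the upper half-plane across $(0,4)$.

For $J\le1/32$ and $\lambda\in I$, the spectrum of $\lambda m-h_\perp$ lies in $[1,3]$. The expression above therefore extends continuously to $I$, so the spectrum there is purely absolutely continuous. Since $-\operatorname{Im}g\ge1/2$ on $[1,3]$, every realization has $\rho(\lambda+i0)\ge m_0/(2\pi)\ge3/(8\pi)$.

**The cluster.** The momentum $K_3$ is conserved. Thus

$$\pi\rho_x^c=\frac{m_x}L\sum_{K_3}a_{K_3}^2,\qquad a_{K_3}^2=-\operatorname{Im}G_{K_3}(x_\perp,x_\perp),$$

where $G_{K_3}$ is the Green's function of a planar block with $L^2$ sites.

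Call a block *regular* at $\lambda$ if $L^{-2}\sum_{K_\perp}|\Gamma_K|^2\le L^{-5/2}$. Let $\phi(\lambda)$ be the fraction of irregular blocks. By Lemma 1, $\Gamma_K$ is a Stieltjes transform of weight at most $CL^{-2}$ and is bounded by $C/L$. Hence (S2) gives $\int|\Gamma_K|^2d\lambda\le CL^{-3}$, and so

$$\int\phi\,d\lambda\le CL^{-1/2}.$$

Choose $s\in(8/9,1)$ with $2/s-1<1+\epsilon$. In a regular block, Parseval's identity and Hölder's inequality show that the real-space kernel of $\Gamma$ satisfies

$$\sum_u|\Gamma(u)|^s\le L^{2-9s/4}\to0 .$$

The total hopping $t$ of the block therefore obeys $\sum_{v\ne x}|t(v,x)|^s\le4J^s+o(1)$.

We now use the fractional moment method [12]. For the block restricted to any subset $\Lambda$,

$$G^\Lambda(u,x)=G^\Lambda(x,x)\Big[\delta_{ux}+\sum_{v\ne x}G^{\Lambda\setminus x}(u,v)\,t(v,x)\Big].$$

The bracket does not depend on $m_x$, and the average of $|G^\Lambda(x,x)|^s$ over $m_x$ is at most a constant $C_s$. Choose $J$ with $4J^sC_s\le1/4$. Induction on $|\Lambda|$ then gives, for large $L$,

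$$\sum_u\mathbb E|G_{K_3}(u,x)|^s\le2C_s .$$

Let $\bar Y_{K_3}$ be the mean of $Y_K$ over the block. As in Appendix C,

$$a_{K_3}\le(\eta m_++\bar Y_{K_3})^{1/2}\sum_u|G_{K_3}(u,x)| .$$

Hence $\mathbb Ea_{K_3}^s\le C(\eta+\bar Y_{K_3})^{s/2}$ for every regular block. For every block, the argument leading to (C1) gives $\mathbb Ea_{K_3}^2\le C$.

Split $\rho_x^c=\rho'+\rho''$ into the contributions of regular and irregular blocks. Subadditivity and concavity of the power $s/2$ give

$$\mathbb E(\rho')^{s/2}\le CL^{1-s/2}(\eta+\bar Y)^{s/2},\qquad\mathbb E\rho''\le C\phi .$$

Since $T_L^{s/2}\le\mathbb E(\rho^c_x)^{s/2}$, it follows that $T_L\le C[L^{2/s-1}(\eta+\bar Y)+\phi]$. Integrating and using Eq. (3),

$$\int_IT_L\,d\lambda\le C\big[L^{2/s-1}(\eta_L+L^{-2})+L^{-1/2}\big]\to0 .\qquad∎$$
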